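\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\def\gr{\operatorname{gr}}
\def\ini{\operatorname{in}}
\def\depth{\operatorname{depth}}
\def\Ann{\operatorname{Ann}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\MM{{\mathcal M}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}

\title[Hilbert functions of good filtrations]{Hilbert functions of good
filtrations\\ of Cohen--Macaulay rings and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

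\begin{document}

\begin{abstract}
Let $M$ be a Cohen--Macaulay module of dimension $d$ over a local ring, and let
$(M_n)$ be a good filtration of $M$ of multiplicity $e$. We determine, for all
$d$ and $e$, exactly which functions occur as $n\mapsto\ell(M/M_n)$, and we do
the same for multiplicative filtrations of Cohen--Macaulay rings. As a
consequence we obtain all vectors $(e_0,\dots,e_d)$ of Hilbert coefficients of
such filtrations. In particular, Narita's inequality $e_2\ge0$ is the first of a
chain of $d-1$ inequalities that characterize $(e_2,\dots,e_d)$. We close with
an algorithm that finds the largest depth of the associated graded module
compatible with a given Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the restrictions that the Cohen--Macaulay property imposes
on Hilbert functions. Our reference for commutative algebra is Bruns and Herzog
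\cite{BH}. For standard graded algebras over a field the restrictions are known:
one divides by a regular sequence of linear forms and applies Macaulay's theorem
\cite{Mac}. For a local ring this argument breaks down, since the associated
graded ring of a Cohen--Macaulay ring may have depth $0$. The description of the
Hilbert functions in the local case is a long-standing problem; see Valla
\cite{V} and Rossi and Valla \cite{RV}.

Even for the Hilbert coefficients $e_0,\dots,e_d$ the known results are partial.
Elias \cite{E} characterized them for the maximal ideal of a ring of dimension
one. For an $\mm$-primary ideal in a Cohen--Macaulay local ring $(R,\mm)$ one
has $e_1\ge0$ by Northcott \cite{No} and $e_2\ge0$ by Narita \cite{Nar}, who
also showed that $e_3$ can be negative. Results on the further coefficients
usually need additional hypotheses, as in Marley \cite{Mar} and Puthenpurakal
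\cite{Pu}.

This theory is commonly developed for \emph{good filtrations}
$M=M_0\supset M_1\supset\cdots$ of Cohen--Macaulay modules \cite{RV}. They
include the adic and the Ratliff--Rush filtrations and, in analytically
unramified rings, the integral closures of the powers of an ideal. We solve the
characterization problem for this class, in every dimension. The answer involves
an explicit function $\Phi_{d,e}\colon\NN\to\NN$. A function $L$ with $L(0)=0$
and $L(n)=en^d/d!+O(n^{d-1})$ is of the form $\ell(M/M_n)$ if and only if
$$
L(n)\le L(n+1)\le\Phi_{d,e}(L(n))\qquad\text{for all }n.
$$
See Theorem \ref{thm:mod}, and Theorem \ref{thm:ring} for multiplicative
filtrations of rings. Theorem \ref{thm:poly} lists all vectors
$(e_0,\dots,e_d)$. For the higher coefficients the result is particularly
simple. Define $r_2,\dots,r_d$ recursively by
\begin{equation}\label{eq:r}
e_m=(-1)^mr_m+\sum_{i=2}^{m-1}(-1)^i\binom{r_i+1}{m-i+1},\qquad m=2,\dots,d.
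\end{equation}
Then $(e_2,\dots,e_d)$ occurs if and only if $0\le r_2\le\dots\le r_d$
(Theorem \ref{thm:higher}).

We stress that we do not solve the narrower problem for adic filtrations. Our
conditions hold for every $\mm$-primary ideal of a Cohen--Macaulay ring, with no
hypothesis on the associated graded ring. But they are not sufficient there
(Remark \ref{rem:adic}). The theorems show that any further restriction must use
more than the fact that the powers of an ideal form a good multiplicative
filtration.

Our tool is a chain of lexicographic submodules of a free module, one for each
finite colength. Its members have the largest possible number of generators, and
the chain is stable under multiplication by the maximal ideal. In rank one the
first property goes back to Berman \cite{Be}; see also Elias, Robbiano and Valla
\cite{ERV}. We derive it from the module version of Macaulay's theorem, due to
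Hulett \cite{Hu} and Pardue \cite{Pa}; see also Gasharov \cite{Ga} and
Blancafort and Elias \cite{BE}. For \emph{graded} modules a characterization of
Hilbert polynomials has recently been given by Nagel \cite{Nag}.

Section \ref{sect:filt} fixes the terminology, and Section \ref{sect:lex}
introduces the chain and the function $\Phi_{d,e}$. Hilbert functions are
characterized in Section \ref{sect:fun} and Hilbert coefficients in Section
\ref{sect:coef}. In Section \ref{sect:alg} we turn the characterization into a
finite test and apply it to the depth of associated graded modules.

\section{Good filtrations}\label{sect:filt}

Let $(R,\mm)$ be a Noetherian local ring, let $M\ne0$ be a finitely generated
$R$-module of dimension $d$, and let $\qq\subset\mm$ be an ideal with
$\ell(M/\qq M)<\infty$. The ring need not contain a field.

\begin{definition}
A \emph{good filtration} $\MM$ of $M$ (with respect to $\qq$) is a chain of
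submodules $M=M_0\supset M_1\supset\cdots$ such that $\qq M_n\subset M_{n+1}$
for all $n$, with equality for $n\gg0$. Its \emph{Hilbert--Samuel function} is
$L(n)=\ell(M/M_n)$.

A good filtration $(I_n)$ of $R$ itself is \emph{multiplicative} if $I_1=\qq$
and $I_mI_n\subset I_{m+n}$ for all $m,n$.
\end{definition}

The associated graded module $\gr\MM=\bigoplus_nM_n/M_{n+1}$ is finitely
generated over $\gr_\qq R$. Its Hilbert series is $h(t)/(1-t)^d$ with
$h\in\ZZ[t]$, and $h$ is called the \emph{$h$-polynomial} of $\MM$. Thus
\begin{equation}\label{eq:Lh}
\sum_{n\ge0}L(n)t^n=\frac{t\,h(t)}{(1-t)^{d+1}}.
\end{equation}
The \emph{Hilbert coefficients} are $e_i=h^{(i)}(1)/i!$. For
$n\ge\max\{0,\deg h-d\}$ one has $L(n+1)=p(n)$, where
\begin{equation}\label{eq:p}
p(z)=\sum_{i=0}^d(-1)^ie_i\binom{z+d-i}{d-i}.
\end{equation}
Since $\qq^nM\subset M_n\subset\qq^{n-c}M$ for some $c$ and all $n\ge c$, the
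\emph{multiplicity} $e=e_0$ equals $e(\qq,M)$. For these facts see
\cite[Chapter 1]{RV}.

\begin{remark}\label{rem:red}
We may replace $R$ by $R/\Ann M$ and then pass to $R[T]_{\mm R[T]}$. This
changes neither $L$ nor the depths of $M$ and $\gr\MM$, and multiplicative
filtrations remain multiplicative. So we can always assume that $\qq$ is
$\mm$-primary, that $\dim R=d$, and that the residue field is infinite. Then
$\qq$ has a reduction $J=(x_1,\dots,x_d)$. If $M$ is Cohen--Macaulay, the $x_i$
form an $M$-sequence and $\ell(M/JM)=e$; see \cite[Sections 4.6 and 4.7]{BH}.
\end{remark}

Until the end of Section \ref{sect:coef} we assume $d\ge1$.

\section{Lexicographic submodules}\label{sect:lex}

Let $K$ be a field, $P=K[X_1,\dots,X_d]$ and $\pp=(X_1,\dots,X_d)$. For $j\ge0$
we set
$$
v_j=\dim_KP_j=\binom{j+d-1}{d-1},\qquad
V_j=\dim_KP/\pp^j=\binom{j+d-1}{d},
$$
so that $V_0=0$ and $V_{j+1}=V_j+v_j$.

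We use Macaulay representations in the form given to them by Gotzmann \cite{Go}.
A \emph{Gotzmann polynomial of length} $s\ge0$ is a polynomial
\begin{equation}\label{eq:gotz}
g(z)=\sum_{k=1}^s\binom{z+a_k-k+1}{a_k}
\qquad\text{with integers }a_1\ge\dots\ge a_s\ge0.
\end{equation}
For $s=0$ this is the zero polynomial, of degree $-\infty$. If $j\ge s$, then
\eqref{eq:gotz} with $z=j$ is the $j$-th Macaulay representation of $g(j)$. Hence
\cite[Section 4.2]{BH} yields the following facts, in which we set
$0^{\langle0\rangle}=0$.
\begin{itemize}
\item[(M1)] The integers $c$ with $0\le c<v_j$ are exactly the values $g(j)$ of
the Gotzmann polynomials of length at most $j$ and degree at most $d-2$. For
such $g$ one has $g(j)^{\langle j\rangle}=g(j+1)$.
\item[(M2)] If $W\subset P_j$ is a lexsegment space of codimension $c<v_j$, then
$P_1W$ is a lexsegment space of codimension $c^{\langle j\rangle}$ in $P_{j+1}$.
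\end{itemize}

\begin{definition}
Let $e\ge1$. Every $N\in\NN$ has a unique \emph{normal form}
$$
N=eV_j+bv_j+c\qquad\text{with }j\ge0,\quad 0\le b<e,\quad 0\le c<v_j.
$$
We set
$$
\Phi(N)=\Phi_{d,e}(N)=eV_{j+1}+bv_{j+1}+c^{\langle j\rangle}.
$$
\end{definition}

By (M1) the last expression is the normal form of $\Phi(N)$.

\begin{example}
For $d=1$ one has $\Phi(N)=N+e$. For $d=2$ and $e=4$ the normal form of $23$ is
$4\cdot3+3\cdot3+2$ with $j=2$, and so $\Phi(23)=4\cdot6+3\cdot4+2=38$.
\end{example}

Let $F=P^e$, with basis $f_1,\dots,f_e$ in degree $0$. We list the monomials
$uf_i$ of $F$ as $w_1,w_2,\dots$ by increasing degree, within one degree by
increasing $i$, and within one component by increasing lexicographic order of
$u$. Let $U(N)$ be the $K$-span of the $w_k$ with $k>N$. Then
$$
F=U(0)\supset U(1)\supset U(2)\supset\cdots
$$
is a chain of graded submodules with $\ell(F/U(N))=N$ and $U(eV_j)=\pp^jF$.

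\begin{lemma}\label{lem:chain}
One has $\pp\,U(N)=U(\Phi(N))$ for all $N$. In particular $\Phi(N)\ge N$.
\end{lemma}

\begin{proof}
Let $N=eV_j+bv_j+c$ be the normal form, and let $W\subset P_j$ be the lexsegment
space of codimension $c$. Then
\begin{align*}
U(N)&=Wf_{b+1}\oplus\bigoplus_{i>b+1}P_jf_i\oplus\pp^{j+1}F,\\
\pp\,U(N)&=P_1Wf_{b+1}\oplus\bigoplus_{i>b+1}P_{j+1}f_i\oplus\pp^{j+2}F,
\end{align*}
and the claim follows from (M2).
\end{proof}

We need Macaulay's theorem for free modules whose basis elements have different
degrees.

\begin{theorem}[Hulett \cite{Hu}, Pardue \cite{Pa}]\label{thm:hulett}
Let $G$ be a graded free $P$-module with basis $g_1,\dots,g_r$, where
$\deg g_1\le\dots\le\deg g_r\le m$. Order the monomials of $G_m$ by
$ug_i>u'g_k$ if $i<k$, or if $i=k$ and $u$ is lexicographically larger than
$u'$. Let $W\subset G_m$ be a subspace, and let $W^{\mathrm{lex}}$ be spanned by
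the $\dim_KW$ largest monomials of $G_m$. Then
$\dim_KP_1W\ge\dim_KP_1W^{\mathrm{lex}}$.
\end{theorem}

This theorem concerns one degree at a time. To control total colengths we shift
all degrees of $F$ into a single one.

\begin{lemma}\label{lem:graded}
Let $U\subset F$ be a graded submodule of finite colength $N$. Then
$\ell(F/\pp U)\le\Phi(N)$.
\end{lemma}

\begin{proof}
Choose $m$ such that $U$ and $U(N)$ contain $\pp^mF$, and set
$G=\bigoplus_{j=0}^mF(j-m)$. The $j$-th summand is generated in degree $m-j$,
and
$$
G_m=\bigoplus_{j=0}^mF_j,\qquad G_{m+1}=\bigoplus_{j=0}^mF_{j+1}.
$$
The subspace $W=\bigoplus_{j=0}^mU_j$ has codimension $N$ in $G_m$. Since
$(\pp U)_0=0$, $(\pp U)_{j+1}=P_1U_j$ and $\pp U\supset\pp^{m+1}F$, we have
\begin{equation}\label{eq:shift}
\ell(F/\pp U)=e+\dim_KG_{m+1}/P_1W.
\end{equation}
Number the basis of $G$ by decreasing $j$, and within each summand in the order
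$f_e,\dots,f_1$. Then the degrees increase weakly, and the $N$ smallest
monomials of $G_m$ are $w_1,\dots,w_N$. Therefore
$W^{\mathrm{lex}}=\bigoplus_{j=0}^mU(N)_j$. Theorem \ref{thm:hulett} and formula
\eqref{eq:shift}, applied to $U$ and to $U(N)$, give
$\ell(F/\pp U)\le\ell(F/\pp\,U(N))$. The right hand side is $\Phi(N)$ by Lemma
\ref{lem:chain}.
\end{proof}

Next we carry submodules of a Cohen--Macaulay module over to $F$ by the usual
device of initial forms. Let $x_1,\dots,x_d\in\mm$ be an $M$-sequence,
$J=(x_1,\dots,x_d)$, and suppose that $\ell(M/JM)=e$ is finite. Take $K=R/\mm$.
By \cite[Theorem 1.1.8]{BH},
$$
\gr_JM=(M/JM)[X],\qquad X=(X_1,\dots,X_d).
$$
Fix a composition series $0=E_0\subset\dots\subset E_e=M/JM$ and isomorphisms
$E_i/E_{i-1}\cong K$. They identify $E_i[X]/E_{i-1}[X]$ with $P$. For a
submodule $M'\subset M$ of finite colength let
$$
\ini(M')=\bigoplus_{j\ge0}\bigl((M'\cap J^jM)+J^{j+1}M\bigr)/J^{j+1}M
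\subset\gr_JM.
$$
Let $\fa_i(M')$ be the image of $\ini(M')\cap E_i[X]$ in $P$. It is a graded
ideal.

\begin{lemma}\label{lem:initial}
Let $M',M''\subset M$ be submodules of finite colength, and $1\le i\le e$.
\begin{itemize}
\item[(a)] $\ell(M/M')=\sum_{k=1}^e\ell(P/\fa_k(M'))$.
\item[(b)] If $M''\subset M'$, then $\fa_i(M'')\subset\fa_i(M')$.
\item[(c)] If $JM'\subset M''$, then $\pp\,\fa_i(M')\subset\fa_i(M'')$.
\end{itemize}
\end{lemma}

\begin{proof}
The $J$-adic filtration of $M/M'$ is finite, and its associated graded module is
$\gr_JM/\ini(M')$. The images of the $E_i[X]$ filter the latter module, with
quotients $P/\fa_i(M')$. This proves (a). Part (b) is clear. For (c) note that
multiplication by $x_k$ maps $M'\cap J^jM$ into $M''\cap J^{j+1}M$. Hence
$X_k\ini(M')\subset\ini(M'')$, and $X_k$ preserves $E_i[X]$.
\end{proof}

\begin{proposition}\label{prop:growth}
If $\ell(M/M')=N$, then $\ell(M/JM')\le\Phi_{d,e}(N)$.
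\end{proposition}

\begin{proof}
The submodule $U=\bigoplus_i\fa_i(M')f_i$ of $F$ has colength $N$. The submodule
$\bigoplus_i\fa_i(JM')f_i$ has colength $\ell(M/JM')$ and contains $\pp U$. Now
apply Lemma \ref{lem:graded}.
\end{proof}

\section{Numerical characterization of Hilbert functions}\label{sect:fun}

We write $A=P_\pp$. Submodules of finite colength of $F$ are identified with
their localizations in $A^e$, which have the same colength.

\begin{definition}\label{def:adm}
Let $e\ge1$. A function $L\colon\NN\to\NN$ is \emph{$(d,e)$-admissible} if
\begin{itemize}
\item[(i)] $L(0)=0$,
\item[(ii)] $L(n)\le L(n+1)\le\Phi_{d,e}(L(n))$ for all $n$,
\item[(iii)] $L(n)=en^d/d!+O(n^{d-1})$.
\end{itemize}
By convention the zero function is the only $(d,0)$-admissible function.
\end{definition}

\begin{theorem}\label{thm:mod}
Let $d,e\ge1$, and let $K$ be any field. For $L\colon\NN\to\NN$ the following
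are equivalent:
\begin{itemize}
\item[(a)] $L$ is the Hilbert--Samuel function of a good filtration of
multiplicity $e$ of a $d$-dimensional Cohen--Macaulay module over some local
ring;
\item[(b)] $L$ is $(d,e)$-admissible;
\item[(c)] the submodules $U(L(n))$, $n\ge0$, form a good filtration of $A^e$
with respect to $\pp A$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Conditions (i) and (iii) and the first inequality in (ii)
are clear. Choose $J$ as in Remark \ref{rem:red}. Since $JM_n\subset M_{n+1}$,
Proposition \ref{prop:growth} gives
$$
L(n+1)\le\ell(M/JM_n)\le\Phi(L(n)).
$$

(b) $\Rightarrow$ (c). Set $M_n=U(L(n))\subset F$. By (i) and (ii) this is a
descending chain with $M_0=F$, and by Lemma \ref{lem:chain}
$$
\pp M_n=U(\Phi(L(n)))\subset U(L(n+1))=M_{n+1}.
$$
It remains to show that equality holds for $n\gg0$. The polynomial $eV_{n-c}$ in
$n$ has leading term $en^d/d!$, and its coefficient of $n^{d-1}$ tends to
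$-\infty$ as $c\to\infty$. So by (iii) there is $c$ with $L(n)\ge eV_{n-c}$ for
$n\gg0$. After enlarging $c$ this holds for all $n\ge c$, which means that
$M_n\subset\pp^{n-c}F$. Thus $\bigoplus_nM_nT^n$ is a submodule of
$\bigoplus_n\pp^{\max\{n-c,0\}}F\,T^n$ over the Rees algebra $P[\pp T]$. The
second module is finitely generated, hence so is the first. It follows that
$M_{n+1}=\pp M_n$ for $n\gg0$.

(c) $\Rightarrow$ (a). The module $A^e$ is Cohen--Macaulay of dimension $d$ and
multiplicity $e$, and $U(L(n))$ has colength $L(n)$.
\end{proof}

We call the filtration in (c) the \emph{lexicographic filtration} of $L$. Like a
lexsegment ideal, it needs the largest number of generators in each degree.

\begin{corollary}
Let $\MM$ be a good filtration of a Cohen--Macaulay module, and let $J$ be as in
Remark \ref{rem:red}. Then
$$
\ell(M_{n+1}/JM_n)\le\Phi(L(n))-L(n+1)\qquad\text{for all }n,
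$$
with equality for the lexicographic filtration and $J=\pp A$. In particular, the
largest reduction number compatible with $L$ is the least $r$ such that
$L(n+1)=\Phi(L(n))$ for all $n\ge r$.
\end{corollary}

\begin{proof}
One has $\ell(M_{n+1}/JM_n)=\ell(M/JM_n)-L(n+1)$. Apply Proposition
\ref{prop:growth} and Lemma \ref{lem:chain}.
\end{proof}

For a multiplicative filtration of a ring, one of the $e$ components of $F$ is
forced to carry the $\pp$-adic filtration. There is no other restriction.

\begin{theorem}\label{thm:ring}
Let $d,e\ge1$. A function $L$ is the Hilbert--Samuel function of a
multiplicative good filtration of multiplicity $e$ of some $d$-dimensional
Cohen--Macaulay local ring if and only if the function
$$
L'(n)=L(n)-\binom{n+d-1}{d}
$$
is $(d,e-1)$-admissible.
\end{theorem}

\begin{proof}
Let $(I_n)$ be such a filtration of $R$, and choose $J$ as in Remark
\ref{rem:red}. In a composition series of $R/J$ one has $E_{e-1}=\mm/J$. Hence
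the degree $j$ component of $\fa_e(I_n)$ is the image of $I_n\cap J^j$ in
$J^j/\mm J^j=P_j$.

We claim that $\fa_e(I_n)=\pp^n$. The inclusion $\supset$ follows from
$J^n\subset I_n$. If it is strict, there are $j<n$ and $y\in I_n\cap J^j$ with
$y\notin\mm J^j$. Since $\bigoplus_jJ^j/\mm J^j=P$ is a domain, we get
$y^k\notin\mm J^{jk}$ for all $k$. On the other hand, the filtration is good and
$J$ is a reduction of $I_1$. So there is $c$ with $I_m\subset J^{m-c}$ for all
$m\ge c$. For $k>c$ this yields
$$
y^k\in I_{nk}\subset J^{nk-c}\subset J^{jk+1}\subset\mm J^{jk},
$$
a contradiction.

By the claim and Lemma \ref{lem:initial}(a), the submodule
$Q_n=\bigoplus_{i<e}\fa_i(I_n)$ of $P^{e-1}$ has colength $L'(n)$. If $e=1$,
then $L'=0$. If $e>1$, then $\pp Q_n\subset Q_{n+1}\subset Q_n$ by Lemma
\ref{lem:initial}(b) and (c). So Lemma \ref{lem:graded} gives
$L'(n)\le L'(n+1)\le\Phi_{d,e-1}(L'(n))$. Conditions (i) and (iii) are clear.

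Conversely, let $L'$ be $(d,e-1)$-admissible. Let $(M_n)$ be its lexicographic
filtration of $M=A^{e-1}$, with $M_n=0$ if $e=1$. Let $R=A\oplus M$ be the
trivial extension, in which $M^2=0$. It is a local ring and a finite free
$A$-module, hence Cohen--Macaulay of dimension $d$. Put $I_n=\pp^nA\oplus M_n$.
From $\pp^mM_n\subset M_{m+n}$ we see that the $I_n$ are ideals with
$I_mI_n\subset I_{m+n}$. For $n\gg0$ we have $I_{n+1}=\pp I_n\subset I_1I_n$.
Finally $\ell(R/I_n)=V_n+L'(n)=L(n)$.
\end{proof}

\begin{remark}\label{rem:adic}
(a) The filtrations with $I_1=\mm$ are those with $L(1)=1$, so they are
characterized as well. For the $\mm$-adic filtration and $e>1$, the inequality
$L'(2)\le\Phi_{d,e-1}(0)=e-1$ is Abhyankar's bound $\ell(\mm/\mm^2)\le e+d-1$
\cite{Ab}. Theorem \ref{thm:ring} continues it to all powers of $\mm$.

(b) Not every admissible function comes from an adic filtration. For $d=1$ and
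$h=1+t^2$ the values of $L$ are $0,1,2,4,6,\dots$, and the condition of Theorem
\ref{thm:ring} holds. But the Hilbert function $1,1,2,2,\dots$ is not that of a
standard graded algebra.
\end{remark}

\section{Hilbert coefficients}\label{sect:coef}

By Theorem \ref{thm:mod} every Hilbert--Samuel function in question eventually
satisfies $L(n+1)=\Phi(L(n))$. This pins down the possible polynomials.

\begin{theorem}\label{thm:poly}
Let $e=e_0\ge1$ and $e_1,\dots,e_d$ be integers, and define $p$ by \eqref{eq:p}.
They are the Hilbert coefficients of a good filtration of a $d$-dimensional
Cohen--Macaulay module if and only if one of the following holds:
\begin{itemize}
\item[(i)] $e_1=\dots=e_d=0$;
\item[(ii)] $e_1=ae+b$ with integers $a\ge0$ and $1\le b\le e$, and
$$
g(z)=p(z+a)-e\binom{z+d}{d}+b\binom{z+d-1}{d-1}
$$
is a Gotzmann polynomial.
\end{itemize}
They belong to a multiplicative good filtration of a $d$-dimensional
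Cohen--Macaulay ring if and only if \textup{(i)} holds, or $e_0\ge2$ and
\textup{(ii)} holds for $(e_0-1,e_1,\dots,e_d)$.
\end{theorem}

\begin{proof}
For arbitrary integers $a$ and $b$, the polynomial displayed in (ii) has degree
at most $d-2$ if and only if $e_1=ae+b$. This follows by comparing the
coefficients of $z^d$ and $z^{d-1}$.

Let $L$ be the Hilbert--Samuel function of a filtration with the given
coefficients. The lexicographic filtration of $L$ is good. So by Lemma
\ref{lem:chain} there is $n$ with $L(m+1)=\Phi(L(m))$ for all $m>n$. Using (M1),
write the normal form of $L(n+1)$ as
$$
L(n+1)=eV_j+(e-b)v_j+g(j).
$$
Here $1\le b\le e$, and $g$ is a Gotzmann polynomial of length at most $j$ and
degree at most $d-2$. Set $a=n-j$. Applying $\Phi$ repeatedly we obtain
\begin{equation}\label{eq:tail}
L(k+a+1)=eV_k+(e-b)v_k+g(k)=eV_{k+1}-bv_k+g(k)
\end{equation}
for all $k\ge j$. Hence $g$ is the polynomial in (ii), and $e_1=ae+b$.

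It remains to consider the sign of $a$. Since $U(L(n+1))\supset\pp^{n+1}F$, we
have $L(n+1)\le eV_{n+1}$. If the inequality is strict, then $j\le n$, so
$a\ge0$ and (ii) holds. Otherwise $L(m)=eV_m$ for all $m>n$, and (i) holds.

Conversely, (i) is realized by the $\pp$-adic filtration of $A^e$. Assume (ii),
and let $s$ be the length of $g$. As $\deg g\le d-2$, we have $g(s)<v_s$. Let
$\fa$ be the ideal generated by the lexsegment space of codimension $g(s)$ in
$P_s$. By (M1) and (M2), $\dim_K(P/\fa)_k=g(k)$ for all $k\ge s$. Consider the
graded submodule $W=\fa f_1\oplus Pf_2\oplus\dots\oplus Pf_b$ of $F$, and set
$$
M_n=F\quad(0\le n\le a),\qquad M_{k+a+1}=W_k\oplus\pp^{k+1}F\quad(k\ge0).
$$
This defines a good filtration of $A^e$. Its Hilbert--Samuel function satisfies
\eqref{eq:tail} for $k\ge s$, so it has the required coefficients.

The assertion on rings follows from Theorem \ref{thm:ring}, because subtracting
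$V_n$ from $L(n)$ lowers $e_0$ by $1$ and leaves $e_1,\dots,e_d$ unchanged.
\end{proof}

If $e_0$ and $e_1$ are not prescribed, the parameters $a$ and $b$ disappear.

\begin{theorem}\label{thm:higher}
Let $d\ge2$, let $e_2,\dots,e_d\in\ZZ$, and define $r_2,\dots,r_d$ by
\eqref{eq:r}. The following are equivalent:
\begin{itemize}
\item[(a)] $e_2,\dots,e_d$ are the higher Hilbert coefficients of a good
filtration of a $d$-dimensional Cohen--Macaulay module;
\item[(b)] they are those of a multiplicative good filtration of a
$d$-dimensional Cohen--Macaulay ring;
\item[(c)] $\bar p(z)=\sum_{i=2}^d(-1)^ie_i\binom{z+d-i}{d-i}$ is a Gotzmann
polynomial;
\item[(d)] $0\le r_2\le r_3\le\dots\le r_d$.
\end{itemize}
In this case any $e_0>e_1\ge1$ can be prescribed in \textup{(a)} and
\textup{(b)}.
\end{theorem}

\begin{proof}
Assume (a). By Theorem \ref{thm:mod} we may suppose that the filtration is
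defined on a free $A$-module. Adding a summand $A$ with the $\pp$-adic
filtration raises $e_0$ by $1$ and changes no other coefficient. So we may
assume $e_1\le e_0$. In case (i) of Theorem \ref{thm:poly} we have $\bar p=0$.
In case (ii) we have $a=0$, $b=e_1$ and $g=\bar p$. This proves (c).

If (c) holds and $e_0>e_1\ge1$, then $(e_0-1,e_1,\dots,e_d)$ satisfies condition
(ii) of Theorem \ref{thm:poly} with $a=0$. This gives (b), and (b) implies (a).

For the equivalence of (c) and (d), consider a Gotzmann polynomial
\eqref{eq:gotz} of degree at most $d-2$. Let $\rho_i$ be the number of indices
$k$ with $a_k\ge d-i$. Then $0=\rho_1\le\rho_2\le\dots\le\rho_d$, and every such
chain of integers arises in this way. Write
$g(z)=\sum_{m=2}^d(-1)^me'_m\binom{z+d-m}{d-m}$. Up to a polynomial in $t$, the
generating function of the $k$-th summand of \eqref{eq:gotz} is
$t^{k-1}/(1-t)^{a_k+1}$. Since $a_k=d-i$ for $\rho_{i-1}<k\le\rho_i$, we get
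$$
\sum_{m=2}^d\frac{(-1)^me'_m}{(1-t)^{d-m+1}}\equiv
\sum_{i=2}^d\frac{t^{\rho_{i-1}}-t^{\rho_i}}{(1-t)^{d-i+2}}\pmod{\ZZ[t]}.
$$
Multiply by $(1-t)^{d+1}$ and compare the coefficients of $(t-1)^m$ for
$2\le m\le d$. The result is
\begin{align*}
e'_m&=\sum_{i=2}^m(-1)^i
\left(\binom{\rho_i}{m-i+1}-\binom{\rho_{i-1}}{m-i+1}\right)\\
&=(-1)^m\rho_m+\sum_{i=2}^{m-1}(-1)^i\binom{\rho_i+1}{m-i+1}.
\end{align*}
This is the system \eqref{eq:r}. It is triangular and therefore defines a
bijection of $\ZZ^{d-1}$. Thus $\bar p=g$ if and only if $r_i=\rho_i$ for all
$i$, and the equivalence follows.
\end{proof}

\begin{remark}
Condition (d) applies in particular to every $\mm$-primary ideal of a
Cohen--Macaulay ring. One has $r_2=e_2$ and $r_3=\binom{e_2+1}{2}-e_3$, so the
first three inequalities read
$$
e_2\ge0,\qquad e_3\le\binom{e_2}{2},\qquad
e_4\ge\binom{e_2+1}{3}-\binom{r_3}{2}.
$$
The first is Narita's. Bounds that compare $e_3$ with a quadratic expression in
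$e_2$ appear in Mandal and Saloni \cite{MS}. If $e_2=\dots=e_{i-1}=0$, then
$r_i=(-1)^ie_i$, and we obtain $(-1)^ie_i\ge0$; compare \cite{Pu}.
\end{remark}

Equality in (d) is attained by ideals in nontrivial cases.

\begin{example}
Let $1\le c\le d-1$ and $R=A\oplus Au_1\oplus\dots\oplus Au_c\oplus Aw$. Set
$u_k^2=X_kw$, and let all other products of two of the elements
$u_1,\dots,u_c,w$ be zero. All triple products vanish, so $R$ is a commutative
ring. It is local and Cohen--Macaulay. For $I=(X_1,\dots,X_d,u_1,\dots,u_c)$ and
$n\ge1$ one has
$$
I^{n+1}=\pp^{n+1}A\oplus\bigoplus_{k=1}^c\pp^nAu_k\oplus
\bigl(\pp^{n+1}+(X_1,\dots,X_c)\pp^{n-1}\bigr)Aw.
$$
Hence $\ell(R/I^{n+1})=V_{n+1}+(c+1)V_n+\binom{n+d-c-1}{d-c-1}$. So
$e_{c+1}=(-1)^{c+1}$, and all other $e_i$ with $i\ge2$ vanish. Here $r_i=0$ for
$i\le c$ and $r_i=1$ for $i>c$.
\end{example}

\section{Computation of the largest depth}\label{sect:alg}

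Let $h\in\ZZ[t]$ with $e=h(1)\ge1$. We say that $h$ \emph{occurs in dimension}
$d$ if it is the $h$-polynomial of a good filtration of a $d$-dimensional
Cohen--Macaulay module. For $d=0$ this just means that $h$ has nonnegative
coefficients. For $d\ge1$ define $L$ by \eqref{eq:Lh}. Definition \ref{def:adm}
contains infinitely many inequalities, but finitely many suffice.

\begin{proposition}\label{prop:finite}
Let $d\ge1$, and suppose that the numbers $e_i=h^{(i)}(1)/i!$ satisfy
\textup{(i)} or \textup{(ii)} of Theorem \ref{thm:poly}. In case \textup{(i)}
set $a=s=0$, and in case \textup{(ii)} let $s$ be the length of $g$. Then $h$
occurs in dimension $d$ if and only if
$$
L(n)\le L(n+1)\le\Phi_{d,e}(L(n))\qquad\text{for }
0\le n\le n_0:=\max\{\deg h-d,\ a+s\}.
$$
\end{proposition}

\begin{proof}
For $n\ge n_0$ one has $L(n+1)=p(n)$. In case (i) this equals $eV_{n+1}$. In
case (ii) it equals $eV_k+(e-b)v_k+g(k)$ with $k=n-a\ge s$, which is a normal
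form by (M1). In both cases $L(n+2)=\Phi(L(n+1))\ge L(n+1)$ for all $n\ge n_0$.
Now use Theorem \ref{thm:mod}.
\end{proof}

Let $\delta(h)$ be the smallest dimension in which $h$ occurs, with
$\delta(h)=\infty$ if there is none.

\begin{proposition}\label{prop:depth}
The polynomial $h$ occurs in dimension $d$ if and only if $d\ge\delta(h)$. In
this case the maximum of $\depth\gr\MM$, taken over the good filtrations of
$d$-dimensional Cohen--Macaulay modules with $h$-polynomial $h$, is
$d-\delta(h)$.
\end{proposition}

\begin{proof}
Given $\MM$, filter $M[T]_{(\mm,T)}$ by the submodules generated by
$\sum_{i=0}^nM_{n-i}T^i$. This filtration is good with respect to $(\qq,T)$, and
its associated graded module is $(\gr\MM)[T]$. So $h$ is unchanged, while the
dimension and the depth go up by one. Hence $h$ occurs in every dimension
$d\ge\delta(h)$, with depth at least $d-\delta(h)$.

Conversely, let $\depth\gr\MM=k\ge1$. After the reductions of Remark
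\ref{rem:red} there is $x\in\qq$ whose class $x^*\in\qq/\qq^2$ is regular on
$\gr\MM$. Then $x$ is regular on $M$, and $xM\cap M_{n+1}=xM_n$ for all $n$. So
the induced filtration of the Cohen--Macaulay module $M/xM$ has associated
graded module $\gr\MM/x^*\gr\MM$. This module has depth $k-1$ and the same
$h$-polynomial. After $k$ such steps we find that $h$ occurs in dimension $d-k$.
Therefore $k\le d-\delta(h)$.
\end{proof}

\begin{algo}
\emph{Input:} $h\in\ZZ[t]$ with $h(1)\ge1$, and $d\ge0$.
\begin{enumerate}
\item If $h$ has nonnegative coefficients, return $d$.
\item For $k=1,\dots,d$ do the following in dimension $k$.
\begin{enumerate}
\item Test conditions (i) and (ii) of Theorem \ref{thm:poly}. To test $g$, write
it in the form of Theorem \ref{thm:higher}(c), solve \eqref{eq:r}, and check
$0\le r_2\le\dots\le r_k$. Its length is then $r_k$. (For $k=1$ one has $g=0$.)
\item If one of the conditions holds, test the inequalities of Proposition
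\ref{prop:finite} for increasing $n$. If all of them hold, return $d-k$.
\end{enumerate}
\item Report that $h$ does not occur in dimension $d$.
\end{enumerate}
\emph{Output:} the largest depth of an associated graded module with Hilbert
series $h(t)/(1-t)^d$ that comes from a Cohen--Macaulay module.
\end{algo}

The algorithm is correct by Theorems \ref{thm:poly} and \ref{thm:higher} and the
two propositions above.

The largest depth of an \emph{arbitrary} graded module with a given Hilbert
series is its Hilbert depth. By Uliczka \cite{U} it equals $d-k$, where $k$ is
minimal such that $h(t)/(1-t)^k$ has nonnegative coefficients. The first example
shows that our bound can be smaller.

\begin{example}
Let $h=1+t+3t^2-2t^3+t^4$, so that $(e_0,e_1,e_2)=(4,5,3)$. The coefficients of
$h/(1-t)$ are $1,2,5,3,4,4,\dots$, and the Hilbert depth of $h/(1-t)^d$ is
$d-1$.

In dimension $1$ the function $L$ starts with $0,1,3,8$, and
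$\Phi_{1,4}(3)=7<8$. In dimension $2$ we find $a=b=1$ and $g=2$, hence $s=2$ and
$n_0=3$. The values are
$$
\begin{array}{c|ccccc}
n&0&1&2&3&4\\ \hline
L(n)&0&1&4&12&23\\
\Phi_{2,4}(L(n))&4&6&12&24&38
\end{array}
$$
All required inequalities hold, and $\delta(h)=2$. So for $d\ge2$ the largest
depth of $\gr\MM$ is $d-2$.
\end{example}

The second example shows that the characterization cannot be replaced by
homogeneous linear inequalities.

\begin{example}
Let $d=3$ and $h=t+(1-t)^4(1+t+2t^2)$, so that $e=1$. The values of $L$ are
$0,1,2,6,10,20,\dots$, with $L(n)=V_{n-1}$ for $n\ge4$. Since
$\Phi_{3,1}(2)=5<6$, the polynomial $h$ does not occur in dimension $3$.

For $3h$ the values are $0,3,6,18,30,60,\dots$. The function $\Phi_{3,3}$ maps
the first five of them to $3,12,18,40,60$, and it maps $3V_j$ to $3V_{j+1}$ for
all $j$. Hence $3h$ does occur in dimension $3$.
\end{example}

\end{document}
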